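\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Asymptotic stability of fast Benjamin solitary waves through the linearized Miura map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short direct proof of the theorem of Abdallah, Darwich and Molinet on the asymptotic stability in $H^1(\R)$ of the fast solitary waves of the Benjamin equation. The linearized Miura map of the KdV equation provides an explicit quadratic functional that decreases along the Benjamin flow near the wave. This gives at once the orbital stability and the time integrability of a local norm of the perturbation, and one monotonicity formula then gives the convergence. No compactness argument, Liouville theorem or coercivity of the linearized energy is needed. The initial perturbation only has to be small in $L^2(\R)$.
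\end{abstract}

\section{Introduction}

We study the real-valued solutions of the Benjamin equation
\begin{equation}\label{B}
\partial_t u+\partial_x^3u+\gamma\,\H\partial_x^2u+u\,\partial_xu=0,\qquad (t,x)\in\R^2,
\end{equation}
where $\gamma\in\R$ and $\H$ is the Hilbert transform, with symbol $i\,\mathrm{sgn}\,\xi$. In terms of $D=-\H\partial_x$, whose symbol is $|\xi|$, the equation is
\[
u_t=\partial_xW(u),\qquad W(u)=-u_{xx}+\gamma Du-\tfrac12u^2 .
\]
Benjamin \cite{Ben92} introduced it, with $\gamma<0$, as a model for long waves on an interface with strong surface tension. For $\gamma=0$ it is the Korteweg--de Vries (KdV) equation. For $\gamma\ne0$ no integrable structure is known.

Solitary waves of \eqref{B} were constructed, and their orbital stability was studied, in \cite{Ben96,ABR,Angulo,ADM1}; see \cite{KLPS} for a survey. Abdallah, Darwich and Molinet \cite{ADM} proved that the even waves of speed $c\gg\gamma^2$ are asymptotically stable in $H^1(\R)$. They follow the rigidity method of Martel and Merle \cite{MM01}. An asymptotic solution is extracted by weak compactness and shown to be localized. It is then identified by a nonlinear Liouville theorem, which is reduced by contradiction to the linear Liouville theorem for KdV \cite{Martel}.

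The purpose of this paper is to prove the same theorem by a direct estimate. The one fact about the flow that we take from the literature is its global well-posedness \cite{Linares,CGX}: for every integer $k\ge1$ and $u_0\in H^k(\R)$, the solution $u$ belongs to $C(\R;H^k)$, and the map $u_0\mapsto u$ is continuous from $H^k$ to $C([-T,T];H^k)$ for all $T>0$. The $L^2$ norm of $u(t)$ is conserved.

A solitary wave is a solution $Q(x-ct)$ with $Q\in H^1(\R)$, so that
\begin{equation}\label{eqQ}
cQ-Q''+\gamma DQ-\tfrac12Q^2=0 .
\end{equation}
For $(\gamma,c)=(0,1)$ we have the KdV soliton $q(x)=3\,\mathrm{sech}^2(x/2)$. For $(\gamma,c)$ near $(0,1)$, equation \eqref{eqQ} has exactly one even solution $Q_{\gamma,c}$ close to $q$ in $H^1$ (see \cite{ABR}, or Proposition \ref{branch} below). This uniqueness gives
\begin{equation}\label{scaleQ}
Q_{\gamma,c}(x)=c\,Q_{\gamma/\sqrt c,\,1}(\sqrt c\,x),
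\end{equation}
and \eqref{scaleQ} defines $Q_{\gamma,c}$ whenever $\gamma^2/c$ is small. These are the waves considered in \cite{ADM}. They are also the even ground states of \cite{ADM1}, because the ground states of speed $1$ tend to $q$ in $H^1$ as $\gamma\to0$ \cite[Theorem 2.1]{ADM1}.

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and scalar product of $L^2(\R)$, and we set
\[
\rho(x)=(1+x^2)^{-1/2},\qquad N(v)^2=\int\rho^2\,(v^2+v_x^2)\,dx .
\]
The following estimate takes the place of the Liouville theorem.

\begin{theorem}[Stability and local decay]\label{decay}
There exist $\gamma_0,\varepsilon_0,C>0$ with the following property. Let $|\gamma|<\gamma_0$ and let $u_0\in H^1(\R)$ satisfy $\varepsilon:=\|u_0-Q_{\gamma,1}\|<\varepsilon_0$. Then there are $C^1$ functions $c,y:\R\to\R$ such that
\begin{equation}\label{defeta}
\eta(t)=u(t,\cdot+y(t))-Q_{\gamma,c(t)}
\end{equation}
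satisfies, for all $s\le t$,
\begin{gather}
\|\eta(t)\|+|c(t)-1|+|\dot y(t)-1|\le C\varepsilon,\label{small}\\
\|\eta(t)\|^2+\int_s^tN(\eta(t'))^2\,dt'\le C\|\eta(s)\|^2 .\label{key}
\end{gather}
\end{theorem}

From it we deduce the main result.

\begin{theorem}[Asymptotic stability]\label{main}
There exist $K,\varepsilon_0,C>0$ with the following property. Let $\gamma\in\R$, $c>K\gamma^2$, and let $u_0\in H^1(\R)$ satisfy
\[
\|u_0-Q_{\gamma,c}\|<\varepsilon_0\,c^{3/4}.
\]
Then there exist $c^*>0$, with $|c^*-c|\le Cc^{1/4}\|u_0-Q_{\gamma,c}\|$, and a $C^1$ function $y:\R\to\R$ such that, as $t\to+\infty$,
\begin{gather*}
\dot y(t)\to c^*,\qquad u(t,\cdot+y(t))\rightharpoonup Q_{\gamma,c^*}\ \text{ in }H^1(\R),\\
\|u(t)-Q_{\gamma,c^*}(\cdot-y(t))\|_{H^1(x>ct/2)}\to0 .
\end{gather*}
In particular the last convergence is uniform on $x>ct/2$. Moreover, for a constant $C_c$ depending only on $c$,
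\[
\sup_{t\ge0}\|u(t,\cdot+y(t))-Q_{\gamma,c}\|_{H^1}\le C_c\,\|u_0-Q_{\gamma,c}\|_{H^1}.
\]
\end{theorem}

This contains \cite[Theorem 1.2]{ADM}, where the perturbation is assumed small in $H^1$. The nonlinear Liouville theorem \cite[Theorem 1.1]{ADM} is not used. It follows from \eqref{key} in a few lines (Corollary \ref{liouville}).

Here is the idea of the proof. Let $\tau=\tanh(x/2)$. A function $\eta$ orthogonal to $q$ can be written $\eta=\zeta_x-\tau\zeta$, and we set $f=\zeta_x+\tau\zeta$. If $\eta$ solves the KdV equation linearized at $q$, then $f$ solves the free equation $f_t=f_x-f_{xxx}$. Hence $\int\phi f^2$ decreases for a suitable increasing weight $\phi$, by Kato's identity \cite{Kato}. This property survives the addition of the nonlocal and nonlinear terms because
\begin{equation}\label{idea}
\int\phi f^2=\int\phi\,\eta^2-2\int(\phi\tau)'\zeta^2 .
\end{equation}
Indeed, those terms are harmless in the weighted mass $\int\phi\eta^2$, and the correction in \eqref{idea} is localized and one derivative smoother. This gives Theorem \ref{decay}. After that, $\eta$ is a small solution of \eqref{B} with a forcing term whose effect is integrable in time. A monotonicity formula with a fixed weight then gives Theorem \ref{main}.

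Several ingredients come from earlier work. The Miura map was used to prove the stability of KdV solitons by Merle and Vega \cite{MV} in $L^2$, and by Buckmaster and Koch \cite{BK} in $H^{-1}$. Linearized B\"acklund transformations were used to prove linear stability in exponentially weighted spaces by Mizumachi and Pego \cite{MP} for the Toda lattice, and by Mizumachi \cite[Section 6]{Miz} for KdV. Lemma \ref{miura} is this classical conjugation. Transforming the perturbation before a virial computation is an idea of \cite{Martel,KMM}. The scheme in which a time-integrated local bound is followed by monotonicity is that of Martel and Merle \cite{MM05}; see also \cite{MT,CM}. The $\arctan$ weight comes from the work of Kenig and Martel \cite{KM} on the Benjamin--Ono equation, and Lemma \ref{comm} is a variant of their commutator estimates. Our contribution is to apply the linearized map, by way of \eqref{idea}, to the nonlinear and nonlocal problem. All the lemmas are proved below.

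Throughout, $A\lesssim B$ means $A\le CB$ with an absolute constant $C$, and $A\simeq B$ means $A\lesssim B\lesssim A$. A function of $(t,x)$ is called \emph{smooth} if it is $C^1$ in time with values in every $H^k(\R)$.

\section{$L^2$-monotonicity to the right for a small forced solution}

We use the weight
\[
\psi(x)=\frac\pi2+\arctan x,\qquad \psi'=\rho^2,\qquad|\psi''|\le\rho^2 .
\]
Since $|\rho'|\le\rho$, we have $\|\rho v\|_{L^\infty}\lesssim\|\rho v\|_{H^1}\lesssim N(v)$, and therefore
\begin{equation}\label{quad}
\|\rho v^2\|\lesssim\|v\|\,N(v).
\end{equation}
The nonlocal terms are controlled by the next lemma, which is proved in the appendix.

\begin{lemma}\label{comm}
For $v\in H^1(\R)$ and $v\in H^2(\R)$ respectively,
\begin{equation}\label{commest}
\|\rho Dv\|\lesssim N(v),\qquad\|\rho^{-1}\partial_x[D,\psi]v\|\lesssim N(v).
\end{equation}
\end{lemma}

\begin{lemma}\label{kato}
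Let $v\in H^\infty(\R)$, $\sigma\ge2/5$, and let $\phi-\psi$ be constant. Then
\begin{gather}
\int\phi\,v\,(\sigma v_x-v_{xxx})\le-\tfrac1{55}N(v)^2,\label{kato1}\\
\Bigl|\int\phi\,v\,\partial_x\bigl(\gamma Dv-\tfrac12v^2\bigr)\Bigr|\lesssim(|\gamma|+\|v\|)\,N(v)^2 .\label{kato2}
\end{gather}
\end{lemma}

\begin{proof}
The left side of \eqref{kato1} equals $-\frac12\int(3\psi'v_x^2+2\psi''vv_x+\sigma\psi'v^2)$. We conclude with $|\psi''|\le\psi'$ and $2|vv_x|\le\frac{11}4v_x^2+\frac4{11}v^2$.

For \eqref{kato2}, the symmetry of $D$ and an integration by parts give the two expressions
\[
\int\phi vDv_x=\int v_x[D,\psi]v+\int\phi v_xDv,\qquad
\int\phi vDv_x=-\int\psi'vDv-\int\phi v_xDv .
\]
Their sum is $-\int v\,\partial_x[D,\psi]v-\int\psi'vDv$, which is $O(N(v)^2)$ by \eqref{commest}. Finally $-\int\phi v^2v_x=\frac13\int\rho^2v^3$ is bounded by \eqref{quad}.
\end{proof}

Consider now a smooth solution of the forced equation, written in a frame of speed $\sigma$:
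\begin{equation}\label{forced}
v_t=\partial_xW(v)+\sigma v_x+F,\qquad\sigma=\tfrac25 .
\end{equation}
Set $I(v)=\frac12\int\psi v^2$. By Lemma \ref{kato}, there is an absolute constant $\kappa_*\in(0,1]$ such that
\begin{equation}\label{massmono}
\frac d{dt}I(v)\le-\tfrac1{60}N(v)^2+\la\psi v,F\ra\qquad\text{whenever }|\gamma|+\|v\|\le\kappa_* .
\end{equation}

\section{Monotonicity to the right for a weighted energy}

For a constant $B\ge1$, define
\[
J(v)=\int\psi\Bigl(\frac12v_x^2+\frac\gamma2vDv-\frac16v^3\Bigr),\qquad\E(v)=J(v)+B\,I(v).
\]
The $L^2$ gradient of $\E$ is
\begin{equation}\label{grad}
\E'(v)=-(\psi v_x)_x+\frac\gamma2\bigl(\psi Dv+D(\psi v)\bigr)-\frac12\psi v^2+B\psi v .
\end{equation}

\begin{proposition}\label{mono}
There are absolute constants $B\ge1$ and $\kappa_*>0$ such that every smooth solution of \eqref{forced} with $|\gamma|+\|v\|\le\kappa_*$ satisfies
\[
\E(v)\simeq\int\psi\,(v^2+v_x^2)\qquad\text{and}\qquad\frac d{dt}\E(v)\le\la\E'(v),F\ra .
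\]
\end{proposition}

\begin{proof}
By \eqref{quad} and \eqref{commest},
\begin{equation}\label{lower}
\int\rho^2\bigl(|\gamma\,vDv|+|v|^3\bigr)\lesssim(|\gamma|+\|v\|)\int\rho^2(v^2+v_x^2).
\end{equation}
The same bound holds for all translates of $\rho^2$. Since $\psi(x)=\int_0^\infty\rho^2(x-b)\,db$, it also holds with $\psi$ in place of $\rho^2$. This proves the first claim, after decreasing $\kappa_*$.

For the second claim, write $W=W(v)$. The gradient of $J$ is
\[
J'(v)=\psi W-\psi'v_x+\tfrac\gamma2[D,\psi]v .
\]
We integrate by parts and substitute $v_{xx}=-W+\gamma Dv-\frac12v^2$. This gives
\begin{gather*}
\la J'(v),W_x\ra=-\frac32\int\rho^2W^2+\int W\mathcal R,\\
\mathcal R=\psi''v_x+\psi'\bigl(\gamma Dv-\tfrac12v^2\bigr)-\tfrac\gamma2\partial_x[D,\psi]v .
\end{gather*}
By \eqref{quad} and \eqref{commest}, $\|\rho^{-1}\mathcal R\|\lesssim N(v)$. Hence $\la J'(v),W_x\ra\le\frac16\|\rho^{-1}\mathcal R\|^2\lesssim N(v)^2$. Next, by \eqref{lower},
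\[
\la J'(v),v_x\ra=\frac d{db}J(v(\cdot+b))\Big|_{b=0}=-\int\psi'\Bigl(\frac12v_x^2+\frac\gamma2vDv-\frac16v^3\Bigr)=O(N(v)^2).
\]
Thus $\frac d{dt}J(v)\le C_1N(v)^2+\la J'(v),F\ra$ with an absolute constant $C_1\ge1$. We take $B=60C_1$ and add $B$ times \eqref{massmono}.
\end{proof}

\section{The stability and local decay theorem}

We denote by $L=-\partial_x^2+1-q$ the linearized KdV operator. Recall that $q''=q-\frac12q^2$, so that $Lq'=0$.

\subsection{The branch of solitary waves near the KdV soliton}

\begin{proposition}\label{branch}
For $|\gamma|+|c-1|$ small enough, \eqref{eqQ} has exactly one even solution $Q=Q_{\gamma,c}$ in a fixed $H^1$-neighborhood of $q$. It is a $C^1$ function of $c$ with values in every $H^k(\R)$, and
\begin{gather}
|\partial_x^j(Q-q)|\lesssim(|\gamma|+|c-1|)\,\rho^2,\qquad|\partial_x^j\partial_cQ|\lesssim\rho^2\qquad(j=0,1,2),\label{Qdecay}\\
\la\partial_cQ,q\ra\ge1,\qquad\la\partial_cQ,Q\ra\ge1 .\label{Qslope}
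\end{gather}
\end{proposition}

\begin{proof}
Let $X_k$ be the Banach space of even $C^k$ functions with finite norm $\sum_{j\le k}\|\rho^{-2}f^{(j)}\|_{L^\infty}$. We have
\[
Df(x)=\frac1\pi\int_0^\infty\frac{2f(x)-f(x+z)-f(x-z)}{z^2}\,dz .
\]
Taylor's formula for $z\le1$, and the bound $\rho^2*\rho^2\lesssim\rho^2$ for $z\ge1$, show that $D:X_2\to X_0$ is bounded. So the left side of \eqref{eqQ} defines a polynomial map $\R^2\times X_2\to X_0$. It vanishes at $(\gamma,c,Q)=(0,1,q)$, where its derivative in $Q$ is $L$.

The operator $1-\partial_x^2:X_2\to X_0$ is invertible, with inverse $\frac12e^{-|x|}*$. Multiplication by $q$ is compact from $X_2$ to $X_0$. If $Lf=0$, the Wronskian of $f$ and $q'$ is constant and vanishes at infinity. Then $f$ is a multiple of the odd function $q'$, so $f=0$. By the Fredholm alternative, $L:X_2\to X_0$ is invertible.

The implicit function theorem now gives a smooth map $(\gamma,c)\mapsto Q_{\gamma,c}\in X_2$, and hence \eqref{Qdecay}. The same argument in the even subspaces of $H^1$ and $H^{-1}$ gives the uniqueness. The regularity in $H^k$ follows by iterating $Q=\frac12(c-\partial_x^2+\gamma D)^{-1}Q^2$. Finally $\|Q_{0,c}\|^2=24c^{3/2}$, so both quantities in \eqref{Qslope} equal $18$ at $(\gamma,c)=(0,1)$.
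\end{proof}

\subsection{Modulation}

We choose the parameters in \eqref{defeta} by the conditions
\begin{equation}\label{orth}
\la\eta(t),q\ra=\la\eta(t),q'\ra=0,
\end{equation}
and we write
\[
Q=Q_{\gamma,c(t)},\qquad a=\dot y-c,\qquad\delta=|\gamma|+|c-1|+\|\eta\| .
\]
Since $W(Q+\eta)=-cQ+W(\eta)-Q\eta$, the equation for $\eta$ is
\begin{equation}\label{eqeta1}
\eta_t=\partial_xW(\eta)+\dot y\,\eta_x+F,\qquad F=-(Q\eta)_x+aQ'-\dot c\,\partial_cQ .
\end{equation}
Separating the linearized KdV part, we can also write it as
\begin{equation}\label{eqeta2}
\eta_t=\partial_xL\eta+aq'+r,\qquad r=h_x+g,
\end{equation}
where
\[
h=\gamma D\eta-\tfrac12\eta^2+(\dot y-1)\eta-(Q-q)\eta,\qquad g=a(Q-q)'-\dot c\,\partial_cQ .
\]

\begin{lemma}\label{modul}
Let $\kappa>0$ be small enough, and let $|\gamma|$ and $\varepsilon=\|u_0-Q_{\gamma,1}\|$ be small enough in terms of $\kappa$. There exist $T\in(0,\infty]$ and $C^1$ functions $c,y$ on $[0,T)$ such that \eqref{orth} holds, $\delta<\kappa$, and
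\begin{equation}\label{init}
|y(0)|+|c(0)-1|+\|\eta(0)\|\lesssim\varepsilon .
\end{equation}
If $T<\infty$, then $\delta(t)\to\kappa$ as $t\to T$. On $[0,T)$ we have $\la r,q\ra=0$ and
\begin{equation}\label{modest}
|a|\lesssim\|\rho\eta\|,\qquad|\dot c|+\|\rho h\|+\|\rho^{-1}g\|\lesssim\delta\,N(\eta).
\end{equation}
\end{lemma}

\begin{proof}
By parity, \eqref{orth} reads
\[
\la u(t),q'(\cdot-y)\ra=0,\qquad\la u(t),q(\cdot-y)\ra=\la Q_{\gamma,c},q\ra .
\]
The left sides are $C^1$ in $(t,y)$, since $u\in C^1(\R;H^{-2})$. The $y$-derivative of the first one is $\|q'\|^2+O(\|u(t,\cdot+y)-q\|)$. The $c$-derivative of $\la Q_{\gamma,c},q\ra$ is at least $1$. So the first equation locally determines $y$, and the second one then determines $c$. For $u_0=Q_{\gamma,1}$ the solution at $t=0$ is $(y,c)=(0,1)$, and this gives \eqref{init}. By the implicit function theorem, the solution continues to a maximal interval $[0,T)$ on which $\delta<\kappa$.

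Pairing \eqref{eqeta2} with $q'$ and using parity, we get
\[
a\la Q',q'\ra=\la\eta,Lq''\ra+\la h,q''\ra .
\]
Since $q''\in X_2$, we have $|Dq''|\lesssim\rho^2$. So the right side is $O(\|\rho\eta\|+\delta|a|)$. As $\la Q',q'\ra=\|q'\|^2+O(\delta)$, we obtain $|a|\lesssim\|\rho\eta\|$. In particular $|\dot y-1|\lesssim\delta$. Then \eqref{quad}, \eqref{commest} and \eqref{Qdecay} give $\|\rho h\|\lesssim\delta N(\eta)$.

Pairing \eqref{eqeta2} with $q$ and using $Lq'=0$, we get $\la r,q\ra=0$, that is,
\[
\dot c\,\la\partial_cQ,q\ra=-\la h,q'\ra .
\]
This bounds $\dot c$, and then $g$ by \eqref{Qdecay}.

If $T<\infty$, then $\dot c$ and $\dot y$ are bounded, so $c$, $y$ and $\delta$ have limits at $T$. If the limit of $\delta$ were less than $\kappa$, the solution would continue beyond $T$.
\end{proof}

\begin{remark}\label{approx}\rm
Let $u_{0,n}\in H^\infty$ tend to $u_0$ in $H^1$, and let $T'<T$. By the continuity of the flow and the implicit function theorem, the parameters $(c_n,y_n)$ exist on $[0,T']$ for large $n$ and tend uniformly to $(c,y)$. The functions $\eta_n$ are smooth and tend to $\eta$ in $C([0,T'];H^1)$. We may therefore prove differential inequalities for smooth solutions only. Their integrated forms \eqref{key}, \eqref{massint} and \eqref{right} pass to the limit.
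\end{remark}

\subsection{The linearized Miura map}

The function $\tau=\tanh(x/2)$ satisfies $q'=-\tau q$, $\tau'=q/6$ and $q=3(1-\tau^2)$. Set
\[
A_-=\partial_x-\tau=q^{-1}\partial_x\,q,\qquad A_+=\partial_x+\tau=q\,\partial_x\,q^{-1},\qquad\M=\partial_x\bigl(-\partial_x^2+1-\tfrac12q\bigr).
\]
Note that $A_-q=2q'$ and $A_+q=0$.

\begin{lemma}\label{miura}
We have $A_-\M=\partial_xLA_-$ and $A_+\M=(\partial_x-\partial_x^3)A_+$.
\end{lemma}

\begin{proof}
For any smooth functions $S$ and $P$, expanding both products gives the operator identity
\begin{multline*}
\partial_x(-\partial_x^2+P+3S')(\partial_x+S)-(\partial_x+S)\partial_x(-\partial_x^2+P)\\
=(3SS'-P')\,\partial_x+(3SS'-P')'+PS'-S''' .
\end{multline*}
Take $S=\pm\tau$ and $P=1-\frac12q=\frac32S^2-\frac12$. Then $P'=3SS'$, and $S'''=PS'$ because $q''=Pq$. So the right side vanishes. Finally $P+3S'$ equals $1-q$ for $S=-\tau$ and equals $1$ for $S=\tau$.
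\end{proof}

To invert $A_-$, we define for $g\in L^2(\R)$
\[
Zg(x)=\frac1{q(x)}\int_{-\infty}^xqg\quad(x<0),\qquad Zg(x)=-\frac1{q(x)}\int_x^{\infty}qg\quad(x>0).
\]

\begin{lemma}\label{inverse}
Let $\omega=1$ or $\omega=\rho$.
\begin{enumerate}
\item[(i)] For $g\in L^2$ and $h\in H^1$, we have $\|\omega Zg\|\lesssim\|\omega g\|$ and $\|\omega Zh_x\|\lesssim\|\omega h\|$.
\item[(ii)] $A_-$ is a bijection from $H^1$ onto $\{g\in L^2:\la g,q\ra=0\}$, with inverse $Z$.
\item[(iii)] If $\eta\in H^1$ satisfies \eqref{orth} and $f=A_+Z\eta$, then $\|f\|\simeq\|\eta\|$ and $N(\eta)\lesssim N(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k(x)=4e^{-|x|}$. Since $\rho(x)\le(1+|x-z|)\rho(z)$, Young's inequality gives $\|\omega\,(k*g)\|\lesssim\|\omega g\|$. Moreover,
\begin{equation}\label{ratio}
q(z)/q(x)\le k(x-z)\qquad\text{if $0\le x\le z$ or $z\le x\le0$}.
\end{equation}

(i) By \eqref{ratio}, $|Zg|\le k*|g|$. An integration by parts gives $Zh_x=h+Z(\tau h)$.

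(ii) For $\zeta\in H^1$ we have $qA_-\zeta=(q\zeta)_x$, so $\la A_-\zeta,q\ra=0$ and $ZA_-\zeta=\zeta$. If $\la g,q\ra=0$, the two formulas defining $Zg$ agree on $\R$, and $(Zg)_x=g+\tau Zg\in L^2$.

(iii) Let $\zeta=Z\eta$. Then $f=\eta+2\tau\zeta$, so $\|f\|\lesssim\|\eta\|$ by (i). Conversely, solving $A_+\zeta=f$ gives, for some $\lambda\in\R$,
\[
\zeta=\zeta_0+\lambda q,\qquad\zeta_0(x)=q(x)\int_0^x\frac fq,\qquad\eta=f-2\tau\zeta_0+2\lambda q' .
\]
By \eqref{ratio}, $|\zeta_0|\le k*|f|$. The condition $\la\eta,q'\ra=0$ then gives $|\lambda|\lesssim\|\rho f\|$. Hence $\|\omega\zeta\|+\|\omega\eta\|\lesssim\|\omega f\|$. The bound on $N(\eta)$ follows from $\eta_x=f_x-2\tau'\zeta-2\tau(\eta+\tau\zeta)$.
\end{proof}

\subsection{Proof of Theorem \ref{decay}}

We work on the interval $[0,T)$ of Lemma \ref{modul}, with $\kappa\le\kappa_*$ to be fixed below.

\medskip\noindent{\bf Step 1.} Reduction to the free equation.

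Let $u$ be smooth. Both $\eta$ and $r$ are orthogonal to $q$. We set
\[
\zeta=Z\eta,\qquad\theta=Zr,\qquad f=A_+\zeta,
\]
so that $\eta=A_-\zeta$ and $r=A_-\theta$. By Lemma \ref{miura}, equation \eqref{eqeta2} reads $A_-\zeta_t=A_-(\M\zeta+\frac a2q+\theta)$. We cancel $A_-$, which is injective, and apply $A_+$. Using Lemma \ref{miura} again and $A_+q=0$, we obtain
\begin{equation}\label{eqf}
f_t=f_x-f_{xxx}+A_+\theta .
\end{equation}

\noindent{\bf Step 2.} The Lyapunov functional.

Let $\phi=1+\psi$, so that $1\le\phi\le1+\pi$. By \eqref{eqf} and \eqref{kato1},
\[
\frac12\frac d{dt}\int\phi f^2\le-\tfrac1{55}N(f)^2+\int\phi\,(A_+\zeta)(A_+\theta).
\]
The pointwise identity $(A_+\zeta)(A_+\theta)=(A_-\zeta)(A_-\theta)+2\tau(\zeta\theta)_x$ gives the polarized form of \eqref{idea}:
\begin{equation}\label{polar}
\int\phi\,(A_+\zeta)(A_+\theta)=\int\phi\,\eta\,r-2\int(\phi\tau)'\zeta\,\theta .
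\end{equation}
We claim that both terms on the right are $O(\delta N(\eta)^2)$. The first one is
\[
\int\phi\eta\,\partial_x\bigl(\gamma D\eta-\tfrac12\eta^2\bigr)-\frac{\dot y-1}2\int\rho^2\eta^2-\int\phi\eta\,\bigl((Q-q)\eta\bigr)_x+\int\phi\eta g .
\]
These four terms are bounded by \eqref{kato2}, $|\dot y-1|\lesssim\delta$, \eqref{Qdecay} and \eqref{modest} respectively. For the second one, we have $|(\phi\tau)'|\lesssim\rho^2$. Lemma \ref{inverse}(i) and \eqref{modest} give
\[
\|\rho\zeta\|\lesssim N(\eta),\qquad\|\rho\theta\|\lesssim\|\rho h\|+\|\rho g\|\lesssim\delta N(\eta).
\]
This proves the claim. Since $N(\eta)\lesssim N(f)$, we can now fix $\kappa$ so small that, for an absolute constant $\nu>0$,
\begin{equation}\label{lyap}
\frac d{dt}\int\phi f^2\le-\nu N(\eta)^2\qquad\text{whenever }\delta<\kappa .
\end{equation}
As $\int\phi f^2\simeq\|\eta\|^2$, integrating \eqref{lyap} proves \eqref{key} for $0\le s\le t<T$. By Remark \ref{approx}, this holds for all $u_0\in H^1$.

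\medskip\noindent{\bf Step 3.} The decomposition is global.

By \eqref{key} and \eqref{init}, $\|\eta(t)\|\lesssim\varepsilon$ on $[0,T)$. The conservation law $\|Q_{\gamma,c(t)}+\eta(t)\|=\|u_0\|$ then gives
\[
\bigl|\,\|Q_{\gamma,c(t)}\|-\|Q_{\gamma,1}\|\,\bigr|\lesssim\varepsilon .
\]
So $|c(t)-1|\lesssim\varepsilon$ by \eqref{Qslope}, and \eqref{small} follows from \eqref{modest}. In particular $\delta\le|\gamma|+C\varepsilon\le\kappa/2$ if $\gamma_0$ and $\varepsilon_0$ are small. This forces $T=\infty$.

The same argument for the solution $u(-t,-x)$ extends $c$, $y$ and \eqref{small} to negative times. The extension is $C^1$ at $t=0$ by the local uniqueness of the parameters. Thus $\delta<\kappa$ on $\R$, and Step 2 gives \eqref{key} for all $s\le t$.\hfill$\square$

\medskip
The following consequence is not needed in Section \ref{sec5}.

\begin{corollary}[Nonlinear Liouville property]\label{liouville}
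Let $|\gamma|$ and $\varepsilon_1$ be small enough. Suppose that a solution $u\in C(\R;H^1)$ of \eqref{B} and a function $x_0:\R\to\R$ satisfy
\[
\sup_{t\in\R}\|u(t,\cdot+x_0(t))-Q_{\gamma,1}\|\le\varepsilon_1,\qquad\lim_{R\to\infty}\sup_{t\in\R}\int_{|x-x_0(t)|>R}u^2\,dx=0 .
\]
Then $u(t,x)=Q_{\gamma,c}(x-y_0-ct)$ for some constants $y_0$ and $c$ with $|c-1|\lesssim\varepsilon_1$.
\end{corollary}

\begin{proof}
We may assume $x_0(0)=0$ and apply Theorem \ref{decay}. Both $q(\cdot-y(t))$ and $q(\cdot-x_0(t))$ are close to $u(t)$ in $L^2$, so $y-x_0$ is bounded. Hence $\int_{|x|>R}\eta^2\to0$ as $R\to\infty$, uniformly in $t$. By \eqref{small} and \eqref{key}, $N(\eta)\in L^2(\R)$, so $N(\eta(s_n))\to0$ along some sequence $s_n\to-\infty$. It follows that $\|\eta(s_n)\|\to0$, and \eqref{key} gives $\eta\equiv0$. Then $\dot c=0$ and $\dot y=c$ by \eqref{modest}.
\end{proof}

\section{Asymptotic stability}\label{sec5}

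We prove Theorem \ref{main} first for the wave $Q_{\gamma,1}$ with $|\gamma|<\gamma_0$. We keep the notation of the previous section. Recall from \eqref{key} that $\int_0^\infty N(\eta)^2\,dt\lesssim\|\eta(0)\|^2$.

\medskip\noindent{\bf Step 1.} The effect of the forcing term.

Let $u$ be smooth and let $F$ be as in \eqref{eqeta1}. Let $\chi$ be any translate of $\psi$, and let $\E_\chi'$ be given by \eqref{grad} with $\chi$ in place of $\psi$. We claim that, uniformly in $\chi$,
\begin{equation}\label{force}
|\la\eta,F\ra|+|\la\E_\chi'(\eta),F\ra|\lesssim N(\eta)^2 .
\end{equation}
Indeed, by \eqref{Qdecay} and \eqref{modest},
\[
\|\rho^{-1}F\|+\|\rho^{-1}(F_x+Q\eta_{xx})\|\lesssim N(\eta).
\]
Since $\chi$ and $\chi'$ are bounded, $N(\chi\eta)\lesssim N(\eta)$. So \eqref{quad} and \eqref{commest} give
\[
\bigl\|\rho\,\bigl(\E'_\chi(\eta)+(\chi\eta_x)_x\bigr)\bigr\|\lesssim N(\eta).
\]
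By the Cauchy--Schwarz inequality, the only term left to bound is
\[
\int\chi\eta_xF_x=\int\chi\eta_x(F_x+Q\eta_{xx})+\frac12\int(\chi Q)'\eta_x^2=O(N(\eta)^2).
\]
This proves \eqref{force}. Since $\frac12\frac d{dt}\|\eta\|^2=\la\eta,F\ra$ by \eqref{eqeta1}, a first consequence is
\begin{equation}\label{massint}
\bigl|\,\|\eta(t)\|^2-\|\eta(s)\|^2\bigr|\lesssim\int_s^tN(\eta)^2\qquad(0\le s\le t).
\end{equation}

\noindent{\bf Step 2.} Convergence on $x>t/2$.

Let $w(t,x)=\eta(t,x-y(t))=u(t,x)-Q_{\gamma,c(t)}(x-y(t))$. For $b\in\R$, set
\[
e_b(t)=\int\psi\bigl(x-\tfrac25t-b\bigr)\,(w^2+w_x^2)(t,x)\,dx .
\]
By \eqref{eqeta1}, the function $v(t,x)=w(t,x+\frac25t+b)$ solves \eqref{forced}, with a translate of $F$ as forcing term. Proposition \ref{mono} and \eqref{force} give $\E(v)\simeq e_b$ and $\frac d{dt}\E(v)\le CN(\eta)^2$. Therefore
\begin{equation}\label{right}
e_b(t)\lesssim e_b(s)+\int_s^tN(\eta)^2\qquad(0\le s\le t,\ b\in\R).
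\end{equation}
By Remark \ref{approx}, \eqref{massint} and \eqref{right} hold for all $u_0\in H^1$.

Take $s=0$ and let $b\to-\infty$ in \eqref{right}. With \eqref{init}, this gives
\begin{equation}\label{H1}
\sup_{t\ge0}\|\eta(t)\|_{H^1}\lesssim\|\eta(0)\|_{H^1}\lesssim\|u_0-Q_{\gamma,1}\|_{H^1}.
\end{equation}
Together with \eqref{small}, it proves the last assertion of the theorem.

Now fix $s$ and $b$. For $t\ge10b$, the weight in $e_b(t)$ is at least $\pi/2$ on $x>t/2$. Hence
\[
\limsup_{t\to+\infty}\|w(t)\|_{H^1(x>t/2)}^2\lesssim e_b(s)+\int_s^\infty N(\eta)^2 .
\]
We let $b\to+\infty$, so that $e_b(s)\to0$ by dominated convergence, and then let $s\to+\infty$. We obtain
\begin{equation}\label{conv}
\lim_{t\to+\infty}\|w(t)\|_{H^1(x>t/2)}=0 .
\end{equation}

\noindent{\bf Step 3.} Convergence of the parameters.

By \eqref{small} we may assume $\dot y\ge3/4$, so that $y(t)-t/2\to+\infty$. Then \eqref{conv} shows that $\eta(t)\to0$ in $H^1(x>-R)$ for every $R$. With \eqref{H1}, it follows that
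\[
N(\eta(t))\to0\qquad\text{and}\qquad\eta(t)\rightharpoonup0\ \text{ in }H^1(\R).
\]
By \eqref{massint}, $\|\eta(t)\|$ has a limit. Since $|\la Q,\eta\ra|\lesssim N(\eta)\to0$, the quantity
\[
\|Q_{\gamma,c(t)}\|^2=\|u_0\|^2-2\la Q,\eta(t)\ra-\|\eta(t)\|^2
\]
also has a limit. By \eqref{Qslope}, $c(t)$ tends to some $c^*$, and $|c^*-1|\lesssim\varepsilon$ by \eqref{small}. Hence $Q_{\gamma,c(t)}\to Q_{\gamma,c^*}$ in $H^1$, and $\dot y=c+a\to c^*$ by \eqref{modest}. With \eqref{conv}, this gives all the limits in Theorem \ref{main} for the wave of speed $1$. The uniform convergence follows from the Sobolev inequality on a half-line.

\medskip\noindent{\bf Step 4.} Scaling.

Let $K=\gamma_0^{-2}$ and $c>K\gamma^2$. The function
\[
\tilde u(t,x)=c^{-1}u(c^{-3/2}t,c^{-1/2}x)
\]
solves \eqref{B} with parameter $\tilde\gamma=\gamma/\sqrt c$, and $|\tilde\gamma|<\gamma_0$. By \eqref{scaleQ},
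\[
\|\tilde u(0)-Q_{\tilde\gamma,1}\|=c^{-3/4}\|u_0-Q_{\gamma,c}\|<\varepsilon_0 .
\]
Steps 1--3 apply to $\tilde u$ and provide $\tilde c^*$ and $\tilde y$. The half-line $x>t/2$ for $\tilde u$ corresponds to $x>ct/2$ for $u$. The theorem follows with $c^*=c\,\tilde c^*$ and $y(t)=c^{-1/2}\tilde y(c^{3/2}t)$.\hfill$\square$

\section{Appendix: proof of Lemma \ref{comm}}

By density and Fatou's lemma, we may take $v\in C_c^\infty(\R)$, real-valued. We use the convention $\hat v(\xi)=\int e^{-ix\xi}v\,dx$. Let
\[
m=1-ix,\qquad g=v/m,\qquad\text{so that}\qquad|m|=\rho^{-1},\qquad\|g\|_{H^1}\lesssim N(v).
\]
On the Fourier side one sees that $[D,x]=-\H$, hence $[D,m]=i\H$. Thus $Dv=mDg+i\H g$, which proves the first estimate in \eqref{commest}.

For the second one, we use $D=-\H\partial_x$ to write
\[
\partial_x[D,\psi]v=D(\psi'v)-V,\qquad V=\partial_x[\H,\psi]v_x .
\]
Since $m\psi'v=\bar g$, we have $mD(\psi'v)=D\bar g-i\H(\psi'v)$. So $\|\rho^{-1}D(\psi'v)\|\lesssim N(v)$. It remains to prove that $\|\hat V\|_{H^1}\lesssim\|g\|$.

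At positive frequencies, $[\H,\psi]v_x$ coincides with $2i\psi P_-v_x$, where $P_-$ is the projection on negative frequencies. Also $\widehat{\psi'}(\xi)=\pi e^{-|\xi|}$, so $\hat\psi(\xi)=\pi e^{-\xi}/(i\xi)$ for $\xi>0$. Therefore
\[
\hat V(\xi)=\int_0^\infty\frac{\xi s}{\xi+s}\,e^{-\xi-s}\,\hat v(-s)\,ds\qquad(\xi>0).
\]
Let $G(s)=\hat g(-s)$. From $v=mg$ we get $\hat v=\hat g+\hat g'$, that is, $e^{-s}\hat v(-s)=-(e^{-s}G)'(s)$. Integrating by parts in $s$, and then differentiating in $\xi$, we find
\begin{align*}
\hat V(\xi)&=e^{-\xi}\int_0^\infty\frac{\xi^2}{(\xi+s)^2}\,e^{-s}G(s)\,ds,\\
\hat V'(\xi)+\hat V(\xi)&=e^{-\xi}\int_0^\infty\frac{2\xi s}{(\xi+s)^3}\,e^{-s}G(s)\,ds .
\end{align*}
The first formula gives $|\hat V(\xi)|\le e^{-\xi}\|G\|$ and $\hat V(0^+)=0$. The second expression is bounded by $\int_0^\infty|G(s)|(\xi+s)^{-1}ds$, whose norm in $L^2(0,\infty)$ is at most $\pi\|G\|$ by Hilbert's inequality. Hence $\|\hat V\|_{H^1(0,\infty)}\lesssim\|g\|$.

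Since $V$ is real, $\hat V(-\xi)=\overline{\hat V(\xi)}$. So the same bound holds on $(-\infty,0)$, and $\hat V$ has no jump at the origin. We conclude that $\|\rho^{-1}V\|\simeq\|\hat V\|_{H^1(\R)}\lesssim\|g\|\le N(v)$.\hfill$\square$

\end{document}
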